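\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\IBr{{\rm IBr}}
\def\Irr{{\rm Irr}}
\def\Ind{{\rm Ind}}
\def\Res{{\rm Res}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\SU{{\rm SU}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\O{\mathcal{O}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}

\makeatletter
\def\ps@pprintTitle{%
\let\@oddhead\@empty
\let\@evenhead\@empty
\def\@oddfoot{\reset@font\hfil\thepage\hfil}
\let\@evenfoot\@oddfoot
}
\makeatother

\begin{document}

\begin{frontmatter}

\title{A congruence modulo $8$ for Morita equivalent blocks that are not globally isotypic}
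\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang found a nilpotent $2$-block of $\SU_3(2)$ which is Morita equivalent to the group algebra of $Q_8$ via a bimodule with an endotrivial source of rank $3$, but is not globally isotypic to it. We give a short and elementary proof of this theorem, and of its variant for two isomorphic block algebras. Applied to the trivial character of $Q_8$, a global isotypy would produce two generalized characters of $Q_8$, of degrees $\pm3$ and $\pm1$, which agree away from the identity. This is impossible modulo $8$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

We fix a prime $p$ and a $p$-modular system $(K,\O,k)$. Thus $\O$ is a complete discrete valuation ring, its residue field $k$ is algebraically closed of characteristic $p$, and its field of fractions $K$ has characteristic $0$ and splits every finite group that occurs.

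An isotypy in the sense of Brou\'e \cite{Broue} is a compatible family of perfect isometries indexed by the cyclic subgroups of a defect group. In the stronger notion of \cite[\S10]{Lin08} and \cite[Definition 15.3]{BP}, the family is indexed by all subgroups. As in \cite{H26}, we call this a {\it global isotypy}. Every splendid Rickard equivalence \cite{Rickard} yields a $p$-permutation equivalence (\cite{BX}, \cite[\S15]{BP}), and every $p$-permutation equivalence yields a global isotypy \cite[Theorem 15.4]{BP}.

A nilpotent block is isotypic in Brou\'e's sense to the group algebra of its defect group \cite[Th\'eor\`eme 5.2]{Broue}. Huang \cite{H24} showed that blocks which are Morita equivalent via a bimodule with an endopermutation source are globally isotypic up to certain signs. He also showed that, for an endotrivial $\O Q_8$-source of rank $3$, these signs cannot be removed from the family of isometries that he constructs. He then proved that no other family works either:

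\begin{theorem}[{Huang \cite[Theorem 1.1]{H26}}]\label{theo:main}
Suppose that $p=2$ and $G=\SU_3(2)\cong 3_+^{1+2}\rtimes Q_8$. Then $\O G$ has a block algebra $B$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item Some bimodule with an endotrivial source $V$ of $\O$-rank $3$ induces a Morita equivalence between $B$ and $\O Q_8$. The module $k\otimes_\O V$ is not defined over $\F_2$.
\item There is no global isotypy between $B$ and $\O Q_8$. Consequently there is no $2$-permutation equivalence and no splendid Rickard equivalence between them.
\end{enumerate}
\end{theorem}

The two block algebras can even be taken to be isomorphic:

\begin{theorem}[{Huang \cite[Theorem 1.2]{H26}}]\label{theo:isomorphic}
For $p=2$ there are nilpotent block algebras $B$ and $B'$ of finite groups such that
\begin{enumerate}[{\rm (i)}]
\item $B\cong B'$ as $\O$-algebras;
\item some bimodule with an endotrivial source of $\O$-rank $3$ induces a Morita equivalence between $B$ and $B'$;
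\item there is no global isotypy between $B$ and $B'$.
\end{enumerate}
\end{theorem}

Our aim is a simpler proof of both theorems. Huang's proof of Theorem \ref{theo:main} (ii) starts from a family of isometries obtained by lifting slashed modules, for which it needs the main results of \cite{H24}. It compares a hypothetical global isotypy with this family, by means of the perfect self-isometries of $2$-group algebras, and reaches a contradiction among the resulting signs. We make no such comparison. We apply the hypothetical isotypy to a single character and read off the false congruence $3\equiv\pm1\pmod 8$. The argument involves no bimodules, source algebras or slashed modules, and it proves Theorem \ref{theo:isomorphic} (iii) at the same time. For Theorem \ref{theo:main} (i), we write down a permutation basis of $\End_\O(V)$. This replaces the use in \cite{H26} of Chouinard's theorem and of lifting from $k$ to $\O$.

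The blocks, the bimodule in Proposition \ref{prop:morita} and the argument concerning $\F_2$ are those of \cite{H26}. The idea of using the compatibility condition both at the trivial subgroup and at $Z(Q_8)$ is also Huang's. Obtaining endopermutation modules from the action of a $p$-group on a normal $p'$-subgroup is a classical device; see \cite{Dade}. No result of \cite{H24} or \cite{H26} is used in our proofs.

Section \ref{sec:group} describes the group. The two parts of Theorem \ref{theo:main} are proved in Sections \ref{sec:i} and \ref{sec:ii}, and Theorem \ref{theo:isomorphic} at the end of Section \ref{sec:ii}.

\medskip\noindent\textbf{Notation and terminology.} From now on $p=2$. Blocks are primitive central idempotents, $\O G$-modules are $\O$-free of finite rank, and $\otimes$ means $\otimes_\O$. We write $U\mid W$ if $U$ is isomorphic to a direct summand of $W$. An $\O G$-$\O H$-bimodule is an $\O(G\times H)$-module via $(g,h)m=gmh^{-1}$, and we identify a group $P$ with $\Delta P=\{(u,u)\mid u\in P\}$. An $\O P$-module $V$ is {\it endotrivial} if $\End_\O(V)$ is the direct sum of $\O$ and a projective module. Recall that an indecomposable $\O P$-module $V$ with vertex $P$ is a source of an indecomposable module $M$, for a group containing $P$, as soon as $M\mid\Ind(V)$ and $V\mid\Res(M)$. Our general reference is \cite{Lin18}.

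\section{The group $\SU_3(2)$}\label{sec:group}

Let $G=\SU_3(2)=\{g\in\SL_3(\F_4)\mid \bar g^{\,T}g=I\}$, where the bar squares each entry. This group has order $216$. Let $\omega$ generate $\F_4^\times$, and let $C=\langle\omega I\rangle\leq Z(G)$. The following facts are classical. We check them using the familiar generators of the Hessian group.

\begin{proposition}\label{prop:group}
The group $G$ has a normal subgroup $N\cong3_+^{1+2}$ with center $C$. If $P$ is any Sylow $2$-subgroup of $G$, then $G=N\rtimes P$ and $P\cong Q_8$, and $P$ permutes the eight nontrivial elements of $N/C$ regularly. Moreover,
\begin{equation}\label{eq:centralizers}
C_G(Q)=C\times C_P(Q)\qquad\text{whenever }1\neq Q\leq P.
\end{equation}
\end{proposition}

\begin{proof}
Index the standard basis $v_0,v_1,v_2$ of $\F_4^3$ modulo $3$, and define unitary matrices by
$$Xv_j=\omega^jv_j,\qquad Yv_j=v_{j+1},\qquad Fv_j=\sum_i\omega^{ij}v_i,\qquad D={\rm diag}(1,1,\omega).$$
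The first three have determinant $1$, so $X,Y,F$ and $F'=DFD^{-1}$ lie in $G$. Since $X^3=Y^3=I$ and $XY=\omega YX$, the group $N=\langle X,Y\rangle$ is isomorphic to $3_+^{1+2}$ and has center $C$. We have
$$FXF^{-1}=Y^{-1},\qquad FYF^{-1}=X,\qquad DXD^{-1}=X,\qquad DYD^{-1}=YX.$$
So $F$ and $F'$ normalize $N$, and they act on $N/C\cong\F_3^2$ as
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}-1&-1\\-1&1\end{smallmatrix}\right)$.
These two matrices anticommute and square to $-1$, so they generate a quaternion group of order $8$. As $N$ acts trivially on $N/C$ and $|G|=27\cdot8$, it follows that $G=N\langle F,F'\rangle$, that $N$ is normal, and that $P\cong G/N$ acts faithfully on $N/C$ as this quaternion group.

Each nontrivial subgroup $Q$ of $P$ contains the involution, which acts as $-1$. Hence $Q$ fixes no nontrivial element of $N/C$. This gives the regularity and also $C_N(Q)=C$. Since $C_G(Q)=C_N(Q)C_P(Q)$ in the semidirect product, \eqref{eq:centralizers} follows.
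\end{proof}

\section{Proof of Theorem \ref{theo:main} (i)}\label{sec:i}

Keep the notation of Section \ref{sec:group}, and let $\pi:G\to P$ be the projection with kernel $N$. Choose a nontrivial character $\zeta:C\to\O^\times$ and put
$$e=\frac13\sum_{x\in C}\zeta(x)^{-1}x\in Z(\O G),\qquad B=\O Ge.$$
The extraspecial group $N$ has exactly one irreducible character $\theta$ lying over $\zeta$, and $\theta(1)=3$. By uniqueness, $\theta$ is $G$-invariant. An invariant irreducible character of a normal subgroup whose order and index are coprime extends to the whole group \cite[Corollary 8.16]{Isaacs}. Let $S$ be an $\O G$-module affording an extension of $\theta$, with representation $\rho:\O G\to\End_\O(S)$, and put $V=\Res^G_P(S)$. Since $|N|$ is odd, $e$ is the block of $\O N$ of defect zero containing $\theta$. Therefore $\rho$ restricts to an isomorphism
\begin{equation}\label{eq:matrix}
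\O Ne\cong\End_\O(S),
\end{equation}
and this isomorphism commutes with conjugation by $P$.

\begin{proposition}\label{prop:endotrivial}
The $\O P$-module $V$ has rank $3$ and is endotrivial and indecomposable, with vertex $P$. Its reduction $k\otimes V$ is not defined over $\F_2$.
\end{proposition}

\begin{proof}
Take $n\in N\setminus C$. By Proposition \ref{prop:group}, the identity and the eight elements $unu^{-1}$, $u\in P$, form a transversal of $C$ in $N$. Their products with $e$ form an $\O$-basis of $\O Ne$, on which $P$ has one fixed point and one regular orbit. So \eqref{eq:matrix} gives
$$\End_\O(V)\cong\O\oplus\O P,$$
and $V$ is endotrivial. A proper decomposition of $V$ would split $\End_\O(V)$ into four nonzero summands, contrary to the Krull--Schmidt theorem. The vertex of $V$ is $P$ because its rank is odd.

Finally, $P$ acts faithfully on $\End_k(k\otimes V)\cong k\oplus kP$, and hence on $k\otimes V$. A realization over $\F_2$ would thus embed $Q_8$ in $\GL_3(\F_2)$, whose Sylow $2$-subgroups are dihedral of order $8$.
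\end{proof}

\begin{proposition}\label{prop:morita}
We have $B\cong\End_\O(S)\otimes\O P$. In particular, $B$ is a block algebra with a unique simple module, which has dimension $3$. The $B$-$\O P$-bimodule $M=S\otimes\O P$ induces a Morita equivalence and has vertex $\Delta P$ and source $V$.
\end{proposition}

\begin{proof}
The assignment $ge\mapsto\rho(g)\otimes\pi(g)$ defines an algebra homomorphism $B\to\End_\O(S)\otimes\O P$. By \eqref{eq:matrix}, it maps $(\O Ne)u$ bijectively onto $\End_\O(S)\otimes u$ for each $u\in P$, so it is an isomorphism. Thus $B$ is the algebra of $3\times3$ matrices over the local algebra $\O P$, and $M$ is its column module. Hence $M$ induces a Morita equivalence and is indecomposable as a bimodule.

The group $G\times P$ permutes the summands $S\otimes u$ of $M$ transitively. The stabilizer of $S\otimes1$ is $L=\{(g,\pi(g))\mid g\in G\}\cong G$, so $M\cong\Ind_L^{G\times P}(S)$ and $V\mid\Res_{\Delta P}^{G\times P}(M)$. Since $|L:\Delta P|$ is odd, we have $S\mid\Ind_{\Delta P}^L(V)$, and therefore $M\mid\Ind_{\Delta P}^{G\times P}(V)$. By Proposition \ref{prop:endotrivial}, $V$ is a source of $M$.
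\end{proof}

Together these propositions prove Theorem \ref{theo:main} (i).

\section{Proof of Theorem \ref{theo:main} (ii)}\label{sec:ii}

\begin{notation}
Let $b$ be a block of a finite group $H$. We write $\Z\Irr(H,b)$ and $\Z\IBr(H,b)$ for its groups of generalized characters and of generalized Brauer characters, and $d$ for restriction to $2'$-elements. For a $2$-element $u\in H$ and a block $f$ of $\O C_H(u)$, the generalized decomposition map is given by
$$d^{(u,f)}(\chi)(s)=\chi(fus)\qquad(s\text{ a $2'$-element of }C_H(u)).$$
A perfect isometry $\Phi$ between two blocks induces an isomorphism $\bar\Phi$ between their groups of generalized Brauer characters, with $d\circ\Phi=\bar\Phi\circ d$; see \cite[Corollary 9.2.7]{Lin18}. We extend $\bar\Phi$ linearly over $K$. Blocks in Brauer pairs are taken over $\O$.
\end{notation}

\begin{definition}[{\cite[Definition 15.3]{BP}}]\label{defi:isotypy}
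Let $b$ and $c$ be blocks of finite groups $G$ and $H$. Choose maximal Brauer pairs $(P,e_P)$ of $b$ and $(E,f_P)$ of $c$, and an isomorphism $\varphi:P\to E$ which identifies their fusion systems. For $Q\leq P$, let $(Q,e_Q)\leq(P,e_P)$ and $(\varphi(Q),f_Q)\leq(E,f_P)$ be the corresponding Brauer pairs. A {\it global isotypy} between $b$ and $c$ consists of such choices and of perfect isometries
$$\Phi_Q:\Z\Irr(C_H(\varphi(Q)),f_Q)\to\Z\Irr(C_G(Q),e_Q)\qquad(Q\leq P)$$
which are equivariant under fusion (we shall not need this condition) and satisfy
\begin{equation}\label{eq:compatibility}
d^{(u,e_R)}\circ\Phi_Q=\bar\Phi_R\circ d^{(\varphi(u),f_R)}
\qquad\text{for }Q\leq P,\ u\in C_P(Q),\ R=Q\langle u\rangle.
\end{equation}
\end{definition}

We return to $G=\SU_3(2)$ and $B=\O Ge$. For Theorem \ref{theo:main} it is enough to read the next proof with $A=1$, in which case $\xi$ is the trivial character of $Q_8$.

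\begin{proposition}\label{prop:no-isotypy}
Let $H=A\times Q_8$, where $A$ has odd order. Then $e$ is not globally isotypic to any block $c$ of $\O H$.
\end{proposition}

\begin{proof}
Suppose that we are given a global isotypy, with the notation of Definition \ref{defi:isotypy}. The block $c$ is the idempotent of $\O A$ attached to some irreducible character $\alpha$ of $A$, and $E=Q_8$. So $P$ is a Sylow $2$-subgroup of $G$. Put $Z=Z(P)$.

The local blocks are as follows. Since $e\in\O C$, the Brauer homomorphism at any $Q\leq P$ sends $e$ to its reduction. For $Q\neq1$, \eqref{eq:centralizers} gives $\O C_G(Q)e\cong\O C_P(Q)$. Hence $e_Q=e$ for all $Q$, and this block has a unique simple module. Its dimension is $1$ if $Q\neq1$, and is $3$ if $Q=1$ by Proposition \ref{prop:morita}. In the same way $f_Q=c$ is a block of $C_H(\varphi(Q))=A\times C_E(\varphi(Q))$, whose only irreducible Brauer character is $\alpha$.

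Let $\xi=\alpha\times1_E$, let $\xi_Q$ be its restriction to $C_H(\varphi(Q))$, and put
$$\psi_Q=\Phi_Q(\xi_Q)\in\Z\Irr(C_G(Q),e).$$
Then $d(\psi_Q)=\bar\Phi_Q(\alpha)$. As $\bar\Phi_Q$ is an isomorphism, this is a generator of the infinite cyclic group $\Z\IBr(C_G(Q),e)$. Therefore
\begin{equation}\label{eq:degrees}
\psi_1(1)=\pm3\qquad\text{and}\qquad\psi_Z(1)=\pm1.
\end{equation}

Now apply \eqref{eq:compatibility} to $\xi_Q$ and evaluate at the identity. The left side is $\psi_Q(eu)=\psi_Q(u)$. Since $d^{(\varphi(u),c)}(\xi_Q)=\alpha$, the right side is $\bar\Phi_R(\alpha)(1)=\psi_R(1)$. Thus
$$\psi_Q(u)=\psi_{Q\langle u\rangle}(1)\qquad(Q\leq P,\ u\in C_P(Q)).$$
In the quaternion group $P$, every $u\neq1$ satisfies $\langle u\rangle=Z\langle u\rangle$. Hence
$$\psi_1(u)=\psi_{\langle u\rangle}(1)=\psi_Z(u)\qquad(1\neq u\in P).$$
The multiplicity of the trivial character in the generalized character $\Res_P(\psi_1)-\Res_P(\psi_Z)$ of $P$ is therefore
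$$\frac18\sum_{u\in P}\bigl(\psi_1(u)-\psi_Z(u)\bigr)=\frac{\psi_1(1)-\psi_Z(1)}{8}.$$
By \eqref{eq:degrees} this is not an integer, a contradiction.
\end{proof}

The case $A=1$ is the first assertion of Theorem \ref{theo:main} (ii). The second assertion follows, because a splendid Rickard equivalence or a $2$-permutation equivalence would yield a global isotypy, as recalled in Section \ref{sec:intro}.

\begin{remark}
Let $q$ be an odd prime, and let $Q_8\leq\SL_2(q)$ act in the standard way on $N=q_+^{1+2}$, centralizing $C=Z(N)$. The involution of $Q_8$ inverts $N/C$, so \eqref{eq:centralizers} holds in $N\rtimes Q_8$. The block algebra attached to a nontrivial character of $C$ is, as before, the algebra of $q\times q$ matrices over $\O Q_8$. The proof of Proposition \ref{prop:no-isotypy} shows that it can be globally isotypic to $\O Q_8$ only if $q\equiv\pm1\pmod8$. Examples with $q\equiv3\pmod8$ were pointed out in \cite[Remark 4.12]{H26}.
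\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:isomorphic}]
Let $G'=P\times N$ and $B'=\O G'e=\O P\otimes\O Ne$. By \eqref{eq:matrix} and Proposition \ref{prop:morita}, $B'\cong B$. Both blocks are nilpotent because $G$ and $G'$ are $2$-nilpotent. This proves (i), and (iii) is Proposition \ref{prop:no-isotypy} with $A=N$.

By \eqref{eq:matrix}, the $\O$-$\O Ne$-bimodule $S^*=\Hom_\O(S,\O)$ induces a Morita equivalence. Hence so does the $B$-$B'$-bimodule $M'=M\otimes S^*$, which is therefore indecomposable. As $S^*\mid\O N$, Proposition \ref{prop:morita} gives
$$M'\mid\Ind_{\Delta P}^{G\times P}(V)\otimes\O N\cong\Ind_{\Delta P}^{G\times G'}(V).$$
The restriction of $M'$ to $\Delta P$ is the sum of three copies of that of $M$, so it has $V$ as a direct summand. Thus $V$ is a source of $M'$, which proves (ii).
\end{proof}

\end{document}
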